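\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{Maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\title{The Exact Minimax Risk over Total Variation Balls\\ in White Noise Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax $L^q$-risk for estimating a bounded function of bounded variation in $d$-dimensional Gaussian white noise has been known up to logarithmic factors. We determine its asymptotic behavior up to a factor $1+o(1)$, for all $d\geq1$ and $1\leq q<\infty$. For $q\geq1+2/d$, including the critical exponent, the risk has order $(\log n/n)^{1/(dq)}$, and its constant is given explicitly by the isoperimetric constant. In particular, the minimax mean integrated squared error for bounded images of total variation at most $L$ is asymptotic to $\sigma L\sqrt{\log n/(4\pi n)}$. For $q<1+2/d$ there is no logarithm: the risk multiplied by $n^{1/(d+2)}$ has a positive limit, which we do not evaluate. One thresholding estimator, which knows neither $q$ nor the radii of the class, attains the exact constant in the first regime and the exact order in the second. A multiscale total variation estimator attains the exact order in both. The main tool is an interpolation inequality with sharp constant.
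\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a function $f$ on the torus $\Td=\Rd/\mathbb Z^d$ is to be recovered from the observation
\begin{equation}\label{model}
dY(x)=f(x)\,dx+\frac{\sigma}{\sqrt n}\,dW(x),\qquad x\in\Td,
\end{equation}
where $dW$ is standard Gaussian white noise and $\sigma>0$ is known. We assume that $f$ belongs to
\[
BV_{L,M}:=\big\{g\in BV\ \big|\ |g|_{BV}\leq L,\ \|g\|_\infty\leq M\big\},\qquad L,M>0,
\]
where $|g|_{BV}$ is the total variation (TV) of $g$. Since the work of Rudin, Osher and Fatemi~\cite{ROF}, this has been a standard model for images with edges. We study the minimax risk
\[
\Risk_n:=\inf_{\hat f}\sup_{f\in BV_{L,M}}\E\|\hat f-f\|_q,\qquad 1\leq q<\infty .
\]

Del \'Alamo, Li and Munk~\cite{ALM} found its polynomial order. For $M=L$ they proved
\begin{equation}\label{old}
c\,n^{-\nu}\leq\Risk_n\leq C\,n^{-\nu}(\log n)^{3-\min\{d,2\}},\qquad \nu=\min\Big\{\frac1{d+2},\frac1{dq}\Big\}.
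\end{equation}
Their estimator minimizes the total variation under a constraint on the frame coefficients of the residual. They also observe \cite[Remark 2]{ALM} that, if $M$ is known, the logarithmic factor can be lowered to $(\log n)^\nu$ for $d\geq2$ and to $(\log n)^{1+\nu}$ for $d=1$. This leaves open whether any logarithm is needed, and in particular what happens at the critical exponent
\[
p:=1+2/d,
\]
where the two regimes meet. The critical case contains the example of most interest, namely images ($d=2$) under quadratic loss.

We close the gap in~\eqref{old} to a factor $1+o(1)$. Let $\omega_d$ be the volume of the unit ball of $\Rd$, and let $c_d:=d\,\omega_d^{1/d}$ be the isoperimetric constant. For $q\geq p$ put
\begin{equation}\label{K}
K:=\begin{cases}
c_d^{-1}\,L\,(2M)^{q-p}&\text{if }d\geq2,\\[1mm]
(2M)^{q-2}\big(\lfloor x\rfloor+(x-\lfloor x\rfloor)^{q-2}\big),\quad x=L/(4M),&\text{if }d=1.
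\end{cases}
\end{equation}
At $q=p$ both lines equal $L/c_d$.

\begin{Maintheorem}[Informal]
Let $d\geq1$ and $L,M>0$. As $n\to\infty$,
\begin{equation}\label{main}
\Risk_n\sim\begin{cases}
\kappa_{d,q}\,\Big(\dfrac{L^d\sigma^2}{n}\Big)^{\frac1{d+2}}&\text{if }1\leq q<p,\\[4mm]
K^{\frac1q}\,\Big(\dfrac{2\sigma^2\log n}{d\,n}\Big)^{\frac1{dq}}&\text{if }p\leq q<\infty,
\end{cases}
\end{equation}
where $\kappa_{d,q}\in(0,\infty)$ depends only on $d$ and $q$. A thresholding estimator that does not depend on $q$, $L$ or $M$ attains the second line exactly and the first up to a constant factor. A multiscale TV estimator, also independent of $q$, $L$ and $M$, attains both lines up to a constant factor.
\end{Maintheorem}

\begin{example}
The same asymptotics hold when the risk is measured by $(\E\|\hat f-f\|_q^q)^{1/q}$. For $d=q=2$ this gives
\[
\inf_{\hat f}\sup_{f\in BV_{L,M}}\E\|\hat f-f\|_2^2\sim\frac{\sigma L}{2\sqrt\pi}\sqrt{\frac{\log n}{n}}\qquad\text{for every }M>0 .
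\]
\end{example}

\subsection*{Where the constant comes from}

For $q\geq p$ and $d\geq2$, the least favorable functions consist of many small balls of height $2M$ on a flat background. If the radius is $r$, the bound on the total variation allows about $r^{1-d}$ balls, while there are about $r^{-d}$ positions. So each ball can hide among $1/r\approx n^{1/d}$ positions. It cannot be located if its $L^2$-norm is below
\begin{equation}\label{tn}
t_n:=\sigma\sqrt{\frac{2\log n}{d\,n}} .
\end{equation}
This is smaller than the universal threshold by the factor $\sqrt d$. Balls are the worst shape because they enclose the most volume for a given perimeter.

The harder task is to show that no other configuration is worse. At $q=p$, every scale between $n^{-1/d}$ and $n^{-1/(d+2)}$ can carry an error of the same polynomial order, and features of different sizes can lie on top of each other. We use an estimator that discards a Haar coefficient of $f$ only if, up to negligible errors, $f$ has $L^2$-oscillation at most $t_n$ in a large window of positions and scales around it. We then prove that the discarded part $g$ of $f$ satisfies
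\begin{equation}\label{introint}
\|g\|_p^p\leq(1+o(1))\,c_d^{-1}\,t_n^{2/d}\,|f|_{BV}.
\end{equation}
For a single compactly supported bump, H\"older's inequality and the sharp Sobolev inequality give $\|g\|_p^p\leq c_d^{-1}\|g\|_2^{2/d}|g|_{BV}$. To add up such bounds without loss, we use that features of very different sizes have very different heights. By the coarea formula, they use essentially disjoint parts of the total variation of $f$.

\subsection*{Related work}

The closest work is~\cite{ALM}, which was extended to inverse problems in~\cite{AM}. For $d=1$ and $q=2$ the order $n^{-1/3}$ is classical~\cite{MvdG,DJ98}. Goldenshluger and Lepski~\cite{GL} and Lepski~\cite{Lepski} study Nikolskii classes, a scale that includes $B^1_{1,\infty}\supset BV$. Rates of the form $(\log n/n)^\nu$ above the critical exponent appear there, so the order in~\eqref{main} for $q>p$ is the one their results suggest. The matching bounds of~\cite{Lepski} exclude two boundary cases: integrability index one, and the critical exponent. Our problem always lies on the first boundary, and for $q=p$ it lies on both.

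On grids, H\"utter and Rigollet~\cite{HR} and Sadhanala, Wang and Tibshirani~\cite{SWT} obtain the quadratic minimax risk up to logarithmic factors; Haar thresholding is also analyzed in~\cite{HR}. Hu, Green and Tibshirani~\cite{HGT} treat scattered data, again up to logarithms. A recent account of two-dimensional TV denoising is in~\cite{Zhang}.

Exact constants go back to Pinsker~\cite{Pinsker} for ellipsoids and to Korostelev~\cite{Kor} for H\"older balls. Donoho and Johnstone obtained them for sparse sequences~\cite{DJ94} and, in implicit form, for Besov bodies~\cite{DJ98}. Our lower bound for $q\geq p$ uses the sparse priors of~\cite{DJ94}, with balls in place of coordinates. Their upper bounds do not transfer, because $BV$ is not characterized by the sizes of wavelet coefficients. We know of no earlier exact constant for a TV ball under $L^q$-loss.

Our thresholding rule combines block thresholding~\cite{HKP}, overlapping neighborhoods~\cite{CS} and level-dependent thresholds~\cite{DeJu}. Our TV estimator modifies that of~\cite{ALM}, and the use of an interpolation inequality to bound the risk over $BV$ also comes from that paper. With an unspecified constant, \eqref{introint} follows from the weak-type estimates of Cohen, DeVore, Petrushev and Xu~\cite{CDPX} and of Cohen, Dahmen, Daubechies and DeVore~\cite{CDDD}. The idea of attaching a scale to each height and truncating there is taken from Ledoux~\cite{Ledoux}. The new point in~\eqref{introint} is the sharp constant.

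\subsubsection*{Organization of the paper}

Section~\ref{sec:results} defines the estimators and states the theorems, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:outlook} lists what remains open. The two analytic propositions are proved in the Appendix.

\subsubsection*{Notation}

We write $\eps:=\sigma/\sqrt n$ and allow $n$ to be real. The norm of $L^q(\Td)$ is $\|\cdot\|_q$, and $|E|$ is the Lebesgue measure of $E$. The relation $a_n\sim b_n$ means $a_n/b_n\to1$, while $a_n\asymp b_n$ means that the ratio stays between two positive constants. The letters $c,C$ stand for positive constants whose values may vary. Pointwise statements about functions hold almost everywhere.

\section{Results}\label{sec:results}

\subsection{Basic definitions}

A function $f\in L^1(\Td)$ is in $BV$ if its gradient $Df$ is a finite measure. Then $|f|_{BV}:=|Df|(\Td)$, where the Euclidean norm is used on $\Rd$.

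Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$, and let $\D=\bigcup_{j\geq0}\D_j$. Unless stated otherwise, $j$ denotes the level of the cube $Q$. For $j\geq2$ let $Q^*$ be the open cube in $\Td$ with the same center as $Q$ and three times its side. For $j\leq1$ let $Q^*=(0,1)^d$. Put
\[
A_j:=2^{jd/2},\qquad j\in\mathbb Z,\qquad\text{so that}\quad A_j^p=2^jA_j .
\]
A function $\phi$ that is constant on the cubes of $\D_j$ satisfies
\begin{equation}\label{inverse}
\|\phi\|_\infty\leq A_j\|\phi\|_2,\qquad\|\phi\|_2\leq A_j\|\phi\|_1 .
\end{equation}
Let $f_j$ be obtained by averaging $f$ over each cube of $\D_j$. The projection of $f$ onto the Haar wavelets of $Q$, and its norm, are
\[
\Delta_Qf:=1_Q\,(f_{j+1}-f_j),\qquad\theta_Q=\theta_Q(f):=\|\Delta_Qf\|_2 .
\]

Next we define windows. Let $Q\in\D_j$ and $1\leq\rho\leq j-2$, and let $P\in\D_{j-\rho}$ contain $Q$. Let $V(Q,\rho)$ be the space of functions of mean zero that vanish outside $P^*$ and are constant on the cubes of $\D_{j+\rho}$. Its dimension is $3^d4^{\rho d}-1$. The orthogonal projection of $f$ onto it has norm
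\[
S_\rho(Q,f):=\min_{a\in\mathbb R}\|f_{j+\rho}-a\|_{L^2(P^*)} .
\]
Finite-dimensional projections of $dY$ and $dW$ are well defined, and we use the notation $\Delta_QY$, $S_\rho(Q,Y)$, and so on, for them. If $Q'$ is $Q$, its parent or one of its children, then $V(Q,\rho)\subset V(Q',\rho+1)$ whenever both spaces are defined. Also $\Delta_Qf\in V(Q,1)$. Hence
\begin{equation}\label{nested}
\|\Delta_Qf\|_2\leq S_\rho(Q,f)\leq S_{\rho+1}(Q',f),
\end{equation}
and the same holds for $Y$ and $W$.

\subsection{Main results}

Throughout, $n$ is large. With $t_n$ as in~\eqref{tn}, set
\begin{gather*}
b:=\lceil(\log\log n)^2\rceil,\qquad R:=\lceil\sqrt{\log b}\,\rceil,\\
j_0:=\Big\lceil\frac{\log_2n}{d+2}\Big\rceil,\qquad j_1:=j_0+b,\qquad J:=\min\{j\mid t_nA_j\geq R\}.
\end{gather*}

\begin{definition}\label{def:est}
For $Q\in\D_j$ let $\tau_j:=\eps\min\{(j-j_0)_+,b\}$ and
\begin{equation}\label{chi}
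\chi_Q:=\frac1R\,\#\big\{\rho\in\{R+1,\dots,2R\}\ \big|\ j-\rho\leq j_1\ \text{ or }\ S_\rho(Q,Y)>t_n+2b\eps\big\}.
\end{equation}
The \emph{window thresholding estimator} is
\[
\hat f_n:=Y(\Td)+\sum_{j<J}\sum_{Q\in\D_j}\chi_Q\,\iota_Q\,\Delta_QY,\qquad\iota_Q:=1\{\|\Delta_QY\|_2\geq\tau_j\}.
\]
\end{definition}

Thus $\hat f_n$ is the average of $R$ hard thresholding rules with windows of different sizes. The averaging makes $\chi_Q$ vary slowly from one scale to the next.

\begin{theorem}\label{thm:upper}
Let $d\geq1$ and $L,M>0$.
\begin{itemize}
\item[a)] If $p\leq q<\infty$, then $\displaystyle\sup_{f\in BV_{L,M}}\E\|\hat f_n-f\|_q^q\leq(K+o(1))\,t_n^{2/d}$, with $K$ as in~\eqref{K}.
\item[b)] If $1\leq q<p$, then $\displaystyle\sup_{f\in BV_{L,M}}\E\|\hat f_n-f\|_q^q=O(n^{-q/(d+2)})$.
\end{itemize}
\end{theorem}

Let $\overline\Risk_n:=\inf_{\hat f}\sup_{f\in BV_{L,M}}(\E\|\hat f-f\|_q^q)^{1/q}$, so that $\Risk_n\leq\overline\Risk_n$.

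\begin{theorem}\label{thm:minimax}
Let $d\geq1$ and $L,M>0$.
\begin{itemize}
\item[a)] If $p\leq q<\infty$, then $\Risk_n\sim\overline\Risk_n\sim(Kt_n^{2/d})^{1/q}$.
\item[b)] If $1\leq q<p$, there is $\kappa_{d,q}\in(0,\infty)$, depending only on $d$ and $q$, such that
\[
\Risk_n\sim\overline\Risk_n\sim\kappa_{d,q}\,(L^d\sigma^2/n)^{1/(d+2)}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The estimator $\hat f_n$ uses only cubes of level at most $J+2R$, and $2^{(J+2R)d}=o(n)$. If $n=2^{Nd}$, it is therefore a function of the $n$ pixel values $nY(Q)$, $Q\in\D_N$. These are the averages of $f$ over the pixels plus independent $\mathcal N(0,\sigma^2)$ errors. Hence Theorem~\ref{thm:upper} and Theorem~\ref{thm:minimax}~a) remain true when only the pixels are observed.
\end{remark}

The exact order can also be reached by a convex program of the type studied in~\cite{ALM}. The dictionary consists of the normalized indicators of dyadic cubes. The main change is that the maximum of the residuals is replaced by an exponential mean at each scale.

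\begin{definition}
For $Q\in\D_j$ let $Z_Q(g):=\eps^{-1}A_j\big(\int_Qg-Y(Q)\big)$. The estimator $\hat f_{TV}$ is any measurably chosen minimizer of $|g|_{BV}+\|g\|_\infty$ subject to
\begin{equation}\label{constraint}
\|g\|_\infty\leq\log n\qquad\text{and}\qquad\max_{j_0\leq j\leq J}\ 2^{-jd}\sum_{Q\in\D_j}\exp\big(Z_Q(g)^2/10\big)\leq2 .
\end{equation}
If no $g\in BV$ is feasible, we set $\hat f_{TV}=0$. Otherwise a minimizer exists, by compactness in $L^1$ and lower semicontinuity.
\end{definition}

\begin{theorem}\label{thm:tv}
For all $d\geq1$, $L,M>0$ and $1\leq q<\infty$,
\[
\sup_{f\in BV_{L,M}}\E\|\hat f_{TV}-f\|_q=O(\Risk_n).
\]
\end{theorem}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Analytic tools}

Give each cube $Q\in\D_j$ the weight
\[
w_Q:=A_j^p|Q|=A_j|Q|^{1-1/d},
\]
and put $w(\Lambda):=\sum_{Q\in\Lambda}w_Q$ for $\Lambda\subset\D$. For $f\in BV$ and $\lambda>0$ define
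\[
\osc_Q:=A_j\inf_{a}\int_{Q^*}|f-a|,\qquad F_\lambda:=\sum_{Q:\,\theta_Q\leq\lambda}\theta_QA_j1_Q,\qquad G_j:=\sum_{i\geq\max\{j,0\}}|f_{i+1}-f_i|\quad(j\in\mathbb Z).
\]
Martingale convergence gives $|f-f_j|\leq G_j$ for $j\geq0$. By~\eqref{inverse} we have $\theta_Q\leq A_1\osc_Q$ and $|\Delta_Qf|\leq\theta_QA_{j+1}1_Q$. We also use the Poincar\'e inequality in the form
\begin{equation}\label{poincare}
\|f-f_j\|_1\leq C2^{-j}|f|_{BV}.
\end{equation}

The first proposition is a variant of the weak-type theorem of~\cite{CDDD}, together with some consequences.

\begin{proposition}[Weak-type estimates]\label{prop:weak}
There is $C=C(d)$ such that, for all $f\in BV$, $\lambda>0$, $\Lambda\subset\D$ and $s\in\mathbb Z$:
\begin{itemize}
\item[a)] $w(\{Q\mid\osc_Q>\lambda\})\leq C\lambda^{-1}|f|_{BV}$, and the same holds for $\theta_Q$ in place of $\osc_Q$;
\item[b)] $\|\sum_{Q\in\Lambda}A_j1_Q\|_p^p\leq C\,w(\Lambda)$ and $\|F_\lambda\|_p^p\leq C\lambda^{2/d}|f|_{BV}$;
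\item[c)] $\sum_{j\in\mathbb Z}A_j^p\,|\{G_{j+s}>\lambda A_j\}|\leq C\,2^{-s}\lambda^{-1}|f|_{BV}$.
\end{itemize}
\end{proposition}

\begin{proposition}[Sharp interpolation inequality]\label{prop:sharp}
For every $\delta>0$ there is $R_0=R_0(\delta,d)$ with the following property. Let $R\geq R_0$ be an integer, let $t>0$ and $f\in BV$, and let the numbers $\mu_Q\in[0,1]$, $Q\in\D$, satisfy
\begin{itemize}
\item[(i)] $|\mu_Q-\mu_{Q'}|\leq1/R$ whenever $Q'$ is a child of $Q$;
\item[(ii)] if $Q\in\D_j$ and $\mu_Q>0$, then $j\geq R+2$ and $S_R(Q,f)\leq t$.
\end{itemize}
Then $\sum_Q\mu_Q\Delta_Qf$ converges absolutely almost everywhere, and
\[
\Big\|\sum_{Q\in\D}\mu_Q\Delta_Qf\Big\|_p^p\leq\frac{1+\delta}{c_d}\,t^{2/d}\,|f|_{BV}.
\]
\end{proposition}

In the rest of this section, constants may depend on $d,q,L,M,\sigma$, and all estimates are uniform over $f\in BV_{L,M}$.

\subsection{Proof of Theorem~\ref{thm:upper}}

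The choice of parameters has the following consequences. We have $R\to\infty$, $2^R=b^{o(1)}$ and $b=(\log n)^{o(1)}$. For each $c>0$, $e^{-cb}$ decays faster than any power of $\log n$. Moreover,
\begin{equation}\label{params}
\eps A_{j_0}\asymp2^{-j_0}\asymp n^{-\frac1{d+2}},\qquad b\eps A_J\to0,\qquad2^{-J}\leq(t_n/R)^{2/d},\qquad t':=t_n+3b\eps\sim t_n .
\end{equation}

For every $Q\in\D$, define $\tilde\chi_Q$ as in~\eqref{chi}, but count also those $\rho$ for which $S_\rho(Q,f)>t'$. Put $\mu_Q:=1-\tilde\chi_Q$. By~\eqref{nested}, if $\rho$ meets one of the three conditions for $Q$, then $\rho+1$ meets one of them for the parent and for each child of $Q$. So $\mu$ satisfies condition (i) of Proposition~\ref{prop:sharp}. If $\mu_Q>0$, then $j>j_1+R$ and $S_R(Q,f)\leq t'$. So $\mu$ satisfies (ii) with $t=t'$. Both statements hold for every realization of the noise.

We decompose the error as
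\begin{equation}\label{decomp}
\hat f_n-f=\eps W(\Td)+\sum_{j<J}\sum_{Q\in\D_j}e_Q-g-(f-f_J),
\end{equation}
where
\[
g:=\sum_{j<J}\sum_{Q\in\D_j}\mu_Q\Delta_Qf,\qquad e_Q:=\chi_Q\iota_Q\Delta_QY-\tilde\chi_Q\Delta_Qf .
\]
Let $\Lambda$ be the deterministic family consisting of the cubes with $j_0<j\leq j_1$ and $\theta_Q>\eps/2$, and of the cubes with $j_1<j<J$ and $S_{2R}(Q,f)>\eps/2$.

\begin{lemma}\label{lem:moments}
We have $w(\Lambda)\leq Cb/\eps$, and $w(\Lambda\cap\D_j)\leq C(j-j_0)/\eps$ for $j>j_0$. For $Q\in\D_j$ with $j<J$, the number $m_Q:=(\E\|e_Q\|_2^q)^{1/q}$ satisfies
\[
m_Q\leq\begin{cases}
C\eps&\text{if }j\leq j_0,\\
C\tau_j&\text{if }Q\in\Lambda,\\
\theta_Q+C\eps\big(e^{-c(j-j_0)^2}+n^{-1/(dq)}\big)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:weak}~a), the cubes of $\Lambda$ with $j\leq j_1$ have total weight at most $C/\eps$. Let $j>j_1$, and let $P\in\D_{j-2R}$ contain $Q$. Then $S_{2R}(Q,f)\leq A_{4R}\osc_P$ by~\eqref{inverse}, and the cubes of level $j$ in $P$ have total weight $A_{2R}^pw_P$. So the remaining cubes of $\Lambda$ have total weight at most $CA_{4R}A_{2R}^p/\eps\leq Cb/\eps$. Since $b<j-j_0$ for these cubes, both weight bounds follow.

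If $j\leq j_0$, then $e_Q=\eps\Delta_QW$, which gives the first case. For $j>j_0$ put $\xi:=\|\Delta_QW\|_2$ and $\Xi:=S_{2R}(Q,W)\geq\xi$. These are chi variables with $2^d-1$ and at most $b^2/4$ degrees of freedom, respectively. Gaussian concentration gives $\Pp(\Xi>b/2+x)\leq e^{-x^2/2}$ for $x\geq0$, and therefore
\begin{equation}\label{tail}
\E\big[\Xi^q1\{\Xi>y\}\big]\leq Cy^qe^{-(y-b/2)^2/2},\qquad y\geq b .
\end{equation}

For $Q\in\Lambda$, write
\[
e_Q=\chi_Q\iota_Q\,\eps\Delta_QW-\chi_Q(1-\iota_Q)\Delta_Qf-(\tilde\chi_Q-\chi_Q)\Delta_Qf .
\]
If $\iota_Q=0$, then $\theta_Q\leq\tau_j+\eps\xi$. So the first two terms together have norm at most $\tau_j+2\eps\xi$. If $\tilde\chi_Q\neq\chi_Q$, then $S_\rho(Q,Y)\leq t_n+2b\eps$ and $S_\rho(Q,f)>t'$ for some $\rho\leq2R$. This forces $\Xi>b$ and $\theta_Q\leq t'+\eps\Xi$. By~\eqref{tail}, the norm of the third term has $q$-th moment at most $Ct_n^qb^qe^{-b^2/8}\leq C\eps^q$. As $\tau_j\geq\eps$, the second case follows.

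In the last case $\theta_Q\leq\eps/2$, and $\|e_Q\|_2\leq\theta_Q+\eps\xi1\{\chi_Q\iota_Q>0\}$. If $j\leq j_1+2R$, then $\iota_Q=1$ implies $\xi\geq\tau_j/(2\eps)\geq(j-j_0)/4$. This gives the term $e^{-c(j-j_0)^2}$. If $j>j_1+2R$, then $\chi_Q>0$ implies $\Xi>y:=t_n/\eps+b$. Since $(y-b/2)^2/2\geq d^{-1}\log n+b^2/8$, the right-hand side of~\eqref{tail} is at most $Cn^{-1/d}$.
\end{proof}

By~\eqref{inverse}, and by Minkowski's inequality applied at each point of $\Td$,
\[
\Big(\E\Big\|\sum_Qe_Q\Big\|_q^q\Big)^{1/q}\leq\Big\|\sum_Qm_QA_{j+1}1_Q\Big\|_q .
\]
By~\eqref{poincare} and~\eqref{params}, $\|f-f_J\|_q^q\leq(2M)^{q-1}\|f-f_J\|_1=o(t_n^{2/d})$. Inserting these bounds and Lemma~\ref{lem:moments} into~\eqref{decomp}, we obtain for every $q\geq1$
\begin{equation}\label{master}
\big(\E\|\hat f_n-f\|_q^q\big)^{1/q}\leq\big(\E\|g\|_q^q\big)^{1/q}+C\|H\|_q+Cn^{-\frac1{d+2}}+o\big(t_n^{2/(dq)}\big),
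\end{equation}
where
\[
H:=\sum_{j_0<j<J}H^j,\qquad H^j:=\sum_{Q\in\D_j\cap\Lambda}\tau_jA_j1_Q+\sum_{Q\in\D_j\setminus\Lambda}\theta_QA_j1_Q .
\]
Below, $\mu_i(x)$ denotes $\mu_Q$ for the cube $Q\in\D_i$ that contains $x$. Our bounds on $g$ will be uniform over the realizations of the noise.

\begin{proof}[Proof of part a) of Theorem~\ref{thm:upper}]
We have $\|H\|_\infty\leq Cb\eps A_J\to0$. By Proposition~\ref{prop:weak}~b),
\[
\|H\|_p^p\leq C(b\eps)^pw(\Lambda)+C\|F_\eps\|_p^p\leq Cb^{p+1}\eps^{2/d}=o(t_n^{2/d}).
\]
Also $n^{-1/(d+2)}\leq n^{-1/(dq)}=o(t_n^{2/(dq)})$. By~\eqref{master}, it remains to show that $\|g\|_q^q\leq(K+o(1))t_n^{2/d}$.

\textbf{The critical exponent.} For $j\geq J$ we have $\theta_Q\leq M/A_J\leq Mt_n/R$. By Proposition~\ref{prop:weak}~b), $g$ differs from the full sum $\sum_{Q\in\D}\mu_Q\Delta_Qf$ by $o(t_n^{2/(dp)})$ in $L^p$. Proposition~\ref{prop:sharp} now gives
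\begin{equation}\label{gp}
\|g\|_p^p\leq(1+o(1))\,c_d^{-1}L\,t_n^{2/d}.
\end{equation}

\textbf{Larger exponents, $d\geq2$.} Let $J'$ be the largest integer with $t_nA_{J'}\leq1/R$. Then $J-J'\leq C\log R$. The levels below $J'$ contribute at most $Ct'A_{J'}\leq C/R$ to $|g|$. For $J'\leq i<J$ we have $|\mu_i-\mu_{J'}|\leq(J-J')/R$ and $|f_{i+1}-f_i|\leq2M$. Hence, in every dimension,
\begin{equation}\label{gsup}
|g|\leq|f_J-f_{J'}|+C(\log R)^2/R\leq2M+o(1).
\end{equation}
For $d\geq2$ the claim follows from~\eqref{gp} and $\|g\|_q^q\leq\|g\|_\infty^{q-p}\|g\|_p^p$.

\textbf{Larger exponents, $d=1$.} By convexity of $h\mapsto h^{q-2}$,
\begin{equation}\label{K1}
K=\max\Big\{\sum_ih_i^{q-2}\ \Big|\ 0\leq h_i\leq2M,\ \sum_ih_i\leq L/2\Big\}.
\end{equation}
Fix $\eta>0$ and let $E:=\{|g|>\eta\}$. By~\eqref{gp}, $\int_{E^c}|g|^q\leq C\eta^{q-3}t_n^2$. By~\eqref{gsup}, $f$ has variation at least $\eta/2$ in the interior of each $Q\in\D_{J'}$ that meets $E$. There are thus at most $2L/\eta$ such intervals $Q$. Let $B$ be a connected component of the union of their enlargements $Q^*$. Its length is at most $6L\eta^{-1}2^{-J'}$, and its first and last intervals of level $J'$ do not meet $E$.

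Take $x\in E\cap B$. The levels below $J'$ contribute $o(1)$ to $g(x)$, so $\mu_i(x)>0$ for some $J'\leq i<J$. Since $R-(J-J')\to\infty$, the window in condition (ii) contains $B$, and $i+R\geq J$. If $a_B$ is the mean of $f$ over $B$, we get
\[
\|f_J-a_B\|_{L^2(B)}\leq t',\qquad|f_{J'}-a_B|\leq t'A_{J'}=o(1)\quad\text{on }B .
\]
By~\eqref{gsup}, $|g|\leq(1+o(1))|f_J-a_B|$ on $E\cap B$. Put $h_B:=\max_{E\cap B}|f_J-a_B|\leq2M$. Compare the mean of $f$ on an interval of level $J$ where this maximum is attained with its means on the first and last intervals of $B$. This gives $|Df|(B)\geq2h_B-o(1)$. Hence $\sum_Bh_B\leq L/2+o(1)$. Since $K$ is continuous in $L$,
\[
\int_E|g|^q\leq(1+o(1))\,t_n^2\sum_Bh_B^{q-2}\leq(K+o(1))\,t_n^2 .
\]
Letting $\eta\to0$ proves the claim for $q>3$.
\end{proof}

\begin{proof}[Proof of part b) of Theorem~\ref{thm:upper}]
Now $\gamma:=1-(q-1)d/2>0$ and $t_n^{2/(dq)}=o(n^{-1/(d+2)})$. We apply $\|\phi\|_q^q\leq\|\phi\|_\infty^{q-1}\|\phi\|_1$ at each level, together with
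\[
(\eps A_j)^{q-1}2^{-j}\leq Cn^{-\frac q{d+2}}\,2^{-\gamma(j-j_0)} .
\]
We have $\|H^j\|_\infty\leq(j-j_0)\eps A_j$. By Lemma~\ref{lem:moments}, \eqref{inverse} and~\eqref{poincare},
\[
\|H^j\|_1\leq\tau_j2^{-j}w(\Lambda\cap\D_j)+C\|f_{j+1}-f_j\|_1\leq C(j-j_0)^22^{-j}.
\]
Summing over $j$ gives $\|H\|_q\leq Cn^{-1/(d+2)}$. The function $\mu_j(f_{j+1}-f_j)$ vanishes for $j\leq j_0+b$, is bounded by $Ct_nA_j$, and has $L^1$-norm at most $C2^{-j}$. Therefore
\[
\|g\|_q\leq C\sqrt{\log n}\;2^{-\gamma b/q}\,n^{-\frac1{d+2}}=o\big(n^{-\frac1{d+2}}\big).
\]
The claim follows from~\eqref{master}.
\end{proof}

\subsection{The minimax risk for $q\geq p$}

\begin{proof}[Proof of part a) of Theorem~\ref{thm:minimax}]
By Theorem~\ref{thm:upper}, it suffices to bound $\Risk_n$ from below. Fix $\eta\in(0,1)$.

\textbf{The prior.} We use $N$ balls with heights $h_i$ and radii $r_i$ related by
\[
h_i^2\,\omega_dr_i^d=(1-\eta)^2t_n^2 .
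\]
For $d\geq2$ all heights are $2M$, all radii have the same value $r$, and $N:=\lfloor L/(2Md\omega_dr^{d-1})\rfloor\to\infty$. For $d=1$, let $h_1,\dots,h_N>0$ be a fixed maximizer in~\eqref{K1}. In both cases $r_i\asymp t_n^{2/d}$ and $N\asymp r_1^{1-d}$. So there are balls $B_{i,k}\subset\Td$ of radius $r_i$, for $i\leq N$ and $k\leq m$, with pairwise disjoint closures and $m\asymp1/r_1$. Note that $\log m\sim d^{-1}\log n$.

Let $k_1,\dots,k_N$ be independent and uniform on $\{1,\dots,m\}$, and put
\[
f:=-M+\sum_{i=1}^Nh_i1_{B_{i,k_i}} .
\]
Then $|f|_{BV}=\sum_ih_id\omega_dr_i^{d-1}\leq L$, so $f\in BV_{L,M}$. The numbers $a_i:=h_i|B_{i,1}|^{1/q}$ satisfy
\begin{equation}\label{mass}
\sum_ia_i^q\sim K\big((1-\eta)t_n\big)^{2/d}.
\end{equation}
Indeed, the sum is asymptotic to $L(2M)^{q-1}r/d$ if $d\geq2$, and equals $(1-\eta)^2t_n^2\sum_ih_i^{q-2}$ if $d=1$.

\textbf{A ball cannot be located.} Given an estimator $\hat f$, consider the event and the random set
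\[
E_i:=\Big\{\sum_k\|\hat f-f\|_{L^q(B_{i,k})}^q<(1-\eta)^qa_i^q\Big\},\qquad\mathcal L_i:=\big\{k\ \big|\ \|\hat f+M\|_{L^q(B_{i,k})}>\eta a_i\big\}.
\]
On $E_i$ we have $k_i\in\mathcal L_i$ and $\#\mathcal L_i\leq1+\eta^{-q}$. Condition on all indices other than $k_i$. Let $\Pp_k$ be the law of $Y$ when $k_i=k$, and let $\Pp_0$ be its law when the $i$-th ball is removed. Under $\Pp_k$, the variable $\log(d\Pp_k/d\Pp_0)$ has law $\mathcal N(s^2/2,s^2)$, where $s=(1-\eta)t_n/\eps$. Since $s^2/2\sim(1-\eta)^2\log m$, we have $\Pp_k(d\Pp_k/d\Pp_0>m^{1-\eta})=o(1)$. The conditional probability of $E_i$ is therefore at most
\[
o(1)+\frac{m^{1-\eta}}m\sum_k\Pp_0\big(k\in\mathcal L_i,\ \#\mathcal L_i\leq1+\eta^{-q}\big)\leq o(1)+m^{-\eta}(1+\eta^{-q}).
\]
Thus $\Pp(E_i)\to0$, uniformly in $i$ and $\hat f$.

\textbf{Conclusion.} By Markov's inequality, $\sum_ia_i^q1_{E_i}\leq\eta\sum_ia_i^q$ with probability $1-o(1)$. On this event $\|\hat f-f\|_q^q\geq(1-\eta)^{q+1}\sum_ia_i^q$. Now use~\eqref{mass} and let $\eta\to0$.
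\end{proof}

\subsection{The minimax risk for $q<p$}

In this regime we use the scale invariance of the total variation. A prior that is nearly least favorable at one noise level can be shrunk and tiled, and it then serves at all much smaller noise levels. To keep the jumps between tiles small, we first concentrate the prior near a single function.

\begin{proof}[Proof of part b) of Theorem~\ref{thm:minimax}]
Write $\Risk(\eps,\mathcal F)\leq\overline\Risk(\eps,\mathcal F)$ for the two minimax risks over a class $\mathcal F$ at noise level $\eps$. The losses are convex, so randomization does not reduce these risks. In particular, they are nondecreasing in $\eps$. With $\alpha:=2/(d+2)$, put
\[
\underline\kappa(L,M):=\liminf_{\eps\to0}\eps^{-\alpha}\Risk(\eps,BV_{L,M}),\qquad\overline\kappa(L,M):=\limsup_{\eps\to0}\eps^{-\alpha}\overline\Risk(\eps,BV_{L,M}).
\]
Both are finite by Theorem~\ref{thm:upper}. We shall prove that
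\begin{equation}\label{claim}
\overline\kappa(L,M)\leq\underline\kappa(L',M')\qquad\text{for all }L'>L\text{ and all }M,M'>0 .
\end{equation}
Multiplying $Y$ by $s>0$ shows that $\underline\kappa(sL,sM')=s^{1-\alpha}\underline\kappa(L,M')$. Letting $s\downarrow1$, we see that~\eqref{claim} then holds for $L'=L$ too. So $\underline\kappa=\overline\kappa$, the common value does not depend on $M$, and it has the form $\kappa_{d,q}L^{d/(d+2)}$. This is the assertion, apart from positivity.

To prove~\eqref{claim}, assume $\overline\kappa:=\overline\kappa(L,M)>0$ and fix $\eta\in(0,1)$ with $L+7d\eta\leq L'$.

\textbf{Step 1: Localization.} The class $BV_{L,M}$ is compact in $L^1$. Let $\{\phi^i\}$ be a finite $\eta$-net of it, and put $\mathcal F_i:=\{f\in BV_{L,M}\mid\|f-\phi^i\|_1\leq3\eta\}$. With an independent white noise $W'$, form
\[
Y':=Y+\eps\eta^{1/2}W',\qquad Y'':=Y-\eps\eta^{-1/2}W' .
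\]
These are independent observations of $f$, and $Y'$ has noise level $\eps\sqrt{1+\eta}$. By~\eqref{poincare}, the histogram of $Y''$ at a suitable fixed level is within $\eta$ of $f$ in $L^1$, except with probability $O(e^{-c/\eps^2})$, where $c$ depends on $\eta$. Outside this exceptional event, the net point $\phi^i$ closest to the histogram satisfies $f\in\mathcal F_i$. Apply to $Y'$ a nearly minimax estimator for this $\mathcal F_i$, with values in $[-M,M]$. We obtain
\[
\overline\Risk(\eps,BV_{L,M})\leq\max_i\overline\Risk\big(\eps\sqrt{1+\eta},\mathcal F_i\big)+o(\eps^\alpha).
\]
Since $(1+\eta)^{-\alpha/2}>1-\eta$, there are $\eps_0>0$ and $i$ with $\overline\Risk(\eps_0,\mathcal F_i)>(1-\eta)\overline\kappa\,\eps_0^\alpha$. We fix them.

\textbf{Step 2: A finite prior.} We use Fan's minimax theorem~\cite{Fan}. It states that $\min_x\sup_\pi\Psi=\sup_\pi\min_x\Psi$ if $x$ ranges over a compact convex set, $\pi$ ranges over a convex set, and the real function $\Psi(x,\pi)$ is convex and lower semicontinuous in $x$ and concave in $\pi$.

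Let $\Pp_0$ be the law of pure noise at level $\eps_0$. The estimators with values in $[-M,M]$ form a weakly compact convex subset of $L^2(\Pp_0\otimes dx)$. The law of $Y$ is absolutely continuous with respect to $\Pp_0$. So, for each $f$, the risk $\E\|\hat f-f\|_q^q$ is convex and norm continuous on this subset, and hence weakly lower semicontinuous. The theorem yields a finitely supported prior $\pi$ on $\mathcal F_i$ whose Bayes risk $\beta$, for the loss $\|\cdot\|_q^q$ at level $\eps_0$, satisfies
\begin{equation}\label{beta}
\beta^{1/q}>(1-\eta)\,\overline\kappa\,\eps_0^\alpha .
\end{equation}

For $y\in\Td$ let $T_y(f):=\sum_{l=1}^d\int_{\{x_l=y_l\}}|f-\phi^i|\,d\mathcal H^{d-1}$. By Fubini's theorem, the mean of $\int T_y\,d\pi$ over $y$ is at most $3d\eta$. For almost every $y$, both one-sided traces of each atom of $\pi$ on these hyperplanes equal its restriction to them. After a translation, we may assume that $y=0$ has this property and that $\int T_0\,d\pi\leq3d\eta$.

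\textbf{Step 3: Tiling.} For $k\in\mathbb N$, draw $f^z$, $z\in\{0,\dots,k-1\}^d$, independently from $\pi$. Define
\[
f(x):=k^{-1}f^z(kx-z)\qquad\text{if }kx-z\in[0,1)^d .
\]
The total variation of $f$ is the sum of its variations inside the tiles and of its jumps across their faces \cite[Chapter 3]{AFP}. Bounding each jump through $\phi^i$ by the triangle inequality gives
\[
|f|_{BV}\leq k^{-d}\sum_z\big(L+2T_0(f^z)\big),\qquad\|f\|_\infty\leq M/k .
\]
By the law of large numbers, $f\in BV_{L',M'}$ with probability tending to one as $k\to\infty$.

Observe $f$ at noise level $\eps_k:=\eps_0k^{-1-d/2}$. After rescaling, the data on the tiles are independent observations $Y^z$ of the functions $f^z$ at level $\eps_0$. Let $\hat f$ be any estimator. We may truncate it to $[-M/k,M/k]$, as this does not increase the loss. Rescaling it in the same way as $f$, we have
\[
k^q\|\hat f-f\|_q^q=k^{-d}\sum_zX_z,\qquad X_z:=\|\hat f^z-f^z\|_q^q\in[0,(2M)^q].
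\]
Given the data, the $X_z$ are independent. The conditional mean of $X_z$ is at least $\beta_z:=\min_\phi\E[\|\phi-f^z\|_q^q\mid Y^z]$. The $\beta_z$ are bounded, independent and identically distributed with mean $\beta$. Two applications of Chebyshev's inequality show that $k^{-d}\sum_zX_z\geq\beta-o(1)$ with probability $1-o(1)$, uniformly in $\hat f$. Intersecting with the event $f\in BV_{L',M'}$, we get
\[
\Risk(\eps_k,BV_{L',M'})\geq(1-o(1))\,\beta^{1/q}k^{-1}=(1-o(1))\,\beta^{1/q}(\eps_k/\eps_0)^\alpha .
\]
Since $\eps_{k+1}/\eps_k\to1$, monotonicity in $\eps$ gives $\underline\kappa(L',M')\geq\beta^{1/q}\eps_0^{-\alpha}$. By~\eqref{beta}, letting $\eta\to0$ proves~\eqref{claim}.

\textbf{Step 4: Positivity.} Take a smooth $\phi\neq0$ in $BV_{L,M}$ with compact support in $(0,1)^d$. The uniform prior on $\{0,\phi\}$ has positive Bayes risk at level $\eps_0=1$, and its tilings have no jumps. Step 3 applied to this prior gives $\kappa_{d,q}>0$.
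\end{proof}

\subsection{Proof of Theorem~\ref{thm:tv}}

\begin{proof}
At each level, the variables $\exp(Z_Q(f)^2/10)$ are independent and identically distributed, with mean $\sqrt{5/4}<2$ and finite fourth moment. By Markov's inequality for the fourth central moment of their average, $f$ satisfies~\eqref{constraint} except with probability at most $C\sum_{j\geq j_0}2^{-2jd}\leq Cn^{-2d/(d+2)}$. The loss never exceeds $M+\log n$, so the exceptional event contributes $o(n^{-1/(d+2)})$ to the risk.

Suppose that $f$ is feasible, and put $e:=\hat f_{TV}-f$. Then $|e|_{BV}+\|e\|_\infty\leq2(L+M)$. On $Q\in\D_j$ we have $e_j=\eps A_j(Z_Q(\hat f_{TV})-Z_Q(f))$. Hence~\eqref{constraint} gives, for $j_0\leq j\leq J$ and every finite $a\geq1$,
\begin{equation}\label{ej}
\|e_j\|_a\leq C_a\,\eps A_j,\qquad\|e_j\|_\infty\leq Ct_nA_j .
\end{equation}
In particular, $\|e_{j_0}\|_q\leq Cn^{-1/(d+2)}$.

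Let $q\geq p$. For $j_0\leq j<J$ we have $\theta_Q(e)\leq Ct_n$ by~\eqref{ej}. For $j\geq J$ the same bound follows from $\theta_Q(e)\leq\|e\|_\infty/A_J$. Proposition~\ref{prop:weak}~b) applied to $e$ gives $\|e-e_{j_0}\|_p^p\leq Ct_n^{2/d}$. As $e$ is bounded, also $\|e-e_{j_0}\|_q^q\leq Ct_n^{2/d}$.

Let $q<p$. Choose $a>q$ so large that $\vartheta:=(1-1/q)/(1-1/a)<2/(d+2)$. By H\"older's inequality, \eqref{poincare} and~\eqref{ej},
\[
\|e_{j+1}-e_j\|_q\leq C\,2^{-j(1-\vartheta)}(\eps A_j)^\vartheta,\qquad j_0\leq j<J .
\]
These bounds decrease geometrically, and the first is of order $n^{-1/(d+2)}$. Finally, $\|e-e_J\|_q^q\leq C2^{-J}=o(n^{-q/(d+2)})$.

In both cases the resulting bound has the order of $\Risk_n$, by Theorem~\ref{thm:minimax}.
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

The logarithmic factor in~\eqref{old} can be removed exactly when $q<1+2/d$. From the critical exponent on, its correct power is $1/(dq)$, and the minimax constant is determined by the isoperimetric problem. This constant is attained without knowledge of $q$, $L$ or $M$.

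Three questions remain. First, we proved that $\kappa_{d,q}$ exists but did not compute it, and we do not know an adaptive estimator that attains it. Second, for the TV estimator we proved the optimal order only. It is open whether TV minimization can also attain the constant $K$. Third, our window size $R$ grows extremely slowly. The results are therefore asymptotic, and the proofs give no useful bound on the $o(1)$ terms at practical sample sizes.

\section{Appendix}

Here constants depend only on $d$. We use three classical facts \cite{AFP,FF}.
\begin{itemize}
\item \emph{Coarea formula.} As measures, $|Df|=\int_{\mathbb R}|D1_{\{f>u\}}|\,du$.
\item \emph{Relative isoperimetric inequality.} If $B$ is an open cube and $\min\{|B\cap E|,|B\setminus E|\}\geq v>0$, then $|D1_E|(B)\geq c\,v^{1-1/d}$.
\item \emph{Sharp Sobolev inequality.} If $\phi\in BV(\Rd)$ has compact support, then $c_d\|\phi\|_{d'}\leq|D\phi|(\Rd)$. Here $d'=d/(d-1)$, and $d'=\infty$ if $d=1$.
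\end{itemize}
We also use two counting facts. A point lies in at most $3^d$ sets $Q^*$ of a given level. A set $Q^*$ meets at most $5^d$ sets $P^*$ of a given coarser level.

\subsection{Weak-type estimates}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
a) For $Q\in\D_j$ let
\[
v_Q(u):=|Q^*|^{-1}\min\big\{|Q^*\cap\{f>u\}|,\ |Q^*\cap\{f\leq u\}|\big\}\leq1/2 .
\]
The infimum defining $\osc_Q$ is attained at a median, so $\osc_Q=A_j|Q^*|\int v_Q(u)\,du$. Thus $\osc_Q>\lambda$ implies $\int v_Q>3^{-d}\lambda A_j$. Now $v_Q\leq\sum_{k\geq1}2^{-k}1\{v_Q>2^{-k-1}\}$. So, for a small constant $c_0>0$, there are an integer $k=k(Q)\geq1$ and a Borel set
\[
U_Q\subset\{v_Q>2^{-k-1}\}\qquad\text{with}\qquad|U_Q|=c_0\lambda A_j2^{k-k/(2d)} .
\]

Fix $m=m(d)$ with $5^d\sum_{i\geq1}A_{-im}\leq1/2$. Let $\Gamma$ be the family of cubes with $\osc_Q>\lambda$, a given value of $k$, and level in a given residue class modulo $m$. For $Q\in\Gamma$, remove from $U_Q$ all sets $U_P$ such that $P\in\Gamma$ is strictly coarser than $Q$ and $P^*\cap Q^*\neq\emptyset$. The remainder $U_Q'$ has measure at least $|U_Q|/2$. The sets $Q^*\times U_Q'$ of different levels are disjoint, so each point $(x,u)$ lies in at most $3^d$ of them. The coarea formula and the relative isoperimetric inequality give
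\begin{align*}
3^d|f|_{BV}&\geq\sum_{Q\in\Gamma}\int_{U_Q'}|D1_{\{f>u\}}|(Q^*)\,du\\
&\geq c\sum_{Q\in\Gamma}\lambda A_j2^{k-k/(2d)}\big(2^{-k}|Q|\big)^{1-1/d}=c\,\lambda\,2^{k/(2d)}w(\Gamma).
\end{align*}
Summing over $k$ and over the residue classes proves the claim for $\osc_Q$. The claim for $\theta_Q$ follows from $\theta_Q\leq A_1\osc_Q$.

b) Since $A_j$ grows geometrically, $(\sum_{j\in I}A_j)^p\leq C\sum_{j\in I}A_j^p$ for every set $I$ of levels. Integration gives the first bound. Apply it to the families $\{Q\mid2^{-k-1}\lambda<\theta_Q\leq2^{-k}\lambda\}$, and use a):
\[
\|F_\lambda\|_p\leq C\sum_{k\geq0}2^{-k}\lambda\big(2^k\lambda^{-1}|f|_{BV}\big)^{1/p}\leq C\big(\lambda^{p-1}|f|_{BV}\big)^{1/p}.
\]

c) Let first $s=0$. Outside the cubes of level at least $j$ with $\theta_Q>\lambda$, we have $G_j\leq A_1F_\lambda$. Summing geometric series in $j$, and using a) and b), we get
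\[
\sum_{j\in\mathbb Z}A_j^p|\{G_j>\lambda A_j\}|\leq C\lambda^{-p}\|F_\lambda\|_p^p+C\,w(\{Q\mid\theta_Q>\lambda\})\leq C\lambda^{-1}|f|_{BV}.
\]
For general $s$, apply this with $\lambda A_{-s}$ in place of $\lambda$, shift the index, and use $A_{-s}^{p-1}=2^{-s}$.
\end{proof}

\subsection{The sharp interpolation inequality}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By homogeneity we may take $t=1$. Write
\[
g:=\sum_Q\mu_Q\Delta_Qf=\sum_{i\geq0}\mu_i\,(f_{i+1}-f_i),
\]
where $\mu_i=\mu_Q$ on $Q\in\D_i$. By (ii) and~\eqref{nested}, $\mu_Q>0$ implies $\theta_Q\leq1$. So the series is dominated by $A_1F_1\in L^p$, and its $i$-th term is bounded by $A_{i+1}$.

Fix $\eta\in(0,1/10)$. We choose integers $l,m,k,R_0$ in this order, depending only on $\eta$ and $d$. Take $l\geq1$ with $8\cdot5^dA_{-l}\leq\eta$, and then $m\geq l/\eta$. Then take $k\geq l$ large, and finally $R_0\geq2k+2$ large, as required below.

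\textbf{Step 1: Bands of heights.} For $j\in\mathbb Z$ let
\[
\Omega_j:=\{A_j<|g|\leq A_{j+m-l}\},\qquad\Omega_j':=\Omega_j\cap\{G_{j+k}\leq\eta A_j\}.
\]
Almost every point with $g\neq0$ lies in exactly $m-l$ of the sets $\Omega_j$. So some residue class $\mathcal J$ modulo $m$ satisfies $\sum_{j\in\mathcal J}\int_{\Omega_j}|g|^p\geq(1-\eta)\|g\|_p^p$. By Proposition~\ref{prop:weak}~c),
\[
\sum_j\int_{\Omega_j\setminus\Omega_j'}|g|^p\leq A_m^p\sum_jA_j^p|\{G_{j+k}>\eta A_j\}|\leq CA_m^p2^{-k}\eta^{-1}|f|_{BV}\leq\eta|f|_{BV}
\]
if $k$ is large. Hence
\begin{equation}\label{bands}
(1-\eta)\|g\|_p^p\leq\eta|f|_{BV}+\sum_{j\in\mathcal J}\int_{\Omega_j'}|g|^p .
\end{equation}

\textbf{Step 2: On a band, $|g|$ is locally dominated by $|f-a|$ for a constant $a$.} For $j\in\mathcal J$ and $x\in\Omega_j'$, the levels $i<j-k$ contribute at most $CA_{j-k}\leq\eta A_j$ to $|g(x)|$, if $k$ is large. The levels $i\geq j+k$ contribute at most $G_{j+k}(x)\leq\eta A_j$. As $|g(x)|>A_j$, there is $i_0\in[j-k,j+k)$ with $\mu_{i_0}(x)>0$. By (ii), $i_0\geq R+2$, and so $j-k\geq2$ whenever $\Omega_j'\neq\emptyset$.

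Call a cube $P\in\D_{j-k}$, $j\in\mathcal J$, \emph{active} if $P^*$ meets $\Omega_j'$. From now on, $j$ is the index attached to $P$ in this way. Let $a_P$ be the mean of $f$ over $P^*$. Take $x\in P^*\cap\Omega_j'$ and $i_0$ as above. The window in (ii) for the cube of level $i_0$ containing $x$ covers all points within distance $2^{R-i_0}$ of $x$ in the maximum norm. Since $R\geq2k+2$, it contains $P^*$, and $i_0+R\geq j+k$. Averaging contracts the $L^2$-norm, so (ii) and~\eqref{inverse} give
\begin{equation}\label{quiet}
\|f_{j+k}-a_P\|_{L^2(P^*)}\leq1,\qquad|f_i-a_P|\leq A_i\ \text{ on }P^*\ \text{ for }|i-j|\leq k .
\end{equation}
By (i) and~\eqref{quiet}, on $P^*$,
\[
\Big|\sum_{i=j-k}^{j+k-1}\mu_i(f_{i+1}-f_i)\Big|\leq\mu_j|f_{j+k}-f_{j-k}|+\frac{Ck}RA_{j+k}\leq|f_{j+k}-a_P|+2\eta A_j,
\]
provided that $R_0\geq CkA_k/\eta$. Adding the other levels, we find on $P^*\cap\Omega_j'$
\[
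|g|\leq|f_{j+k}-a_P|+4\eta A_j\leq|f-a_P|+5\eta A_j .
\]
Since $A_j<|g|$ there, it follows that
\begin{equation}\label{local}
\|g\|_{L^2(P^*\cap\Omega_j')}\leq(1-4\eta)^{-1},\qquad(1-5\eta)|g|\leq|f-a_P|\ \text{ on }P^*\cap\Omega_j' .
\end{equation}

\textbf{Step 3: Different bands receive disjoint sets of values.} For an active cube $P$ let
\[
U_P:=\{u\in\mathbb R\mid2\eta A_j<|u-a_P|<A_{j+m-l}\}.
\]
Remove from $U_P$ all sets $U_{\tilde P}$ such that $\tilde P$ is active and strictly coarser than $P$, and $\tilde P^*\cap P^*\neq\emptyset$. Call the remainder $U_P'$. The indices in $\mathcal J$ are $m$ apart, so
\[
|U_P\setminus U_P'|\leq2\cdot5^d\sum_{i\geq0}A_{j-l-im}\leq8\cdot5^dA_{j-l}\leq\eta A_j .
\]
By construction, the sets $P^*\times U_P'$ of different levels are disjoint. Define a truncation of $|f-a_P|$ by
\[
\psi_P:=\int_{U_P'\cap(a_P,\infty)}1_{\{f>u\}}\,du+\int_{U_P'\cap(-\infty,a_P)}1_{\{f\leq u\}}\,du .
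\]
Then $\psi_P\geq\min\{|f-a_P|,A_{j+m-l}\}-3\eta A_j$. By~\eqref{local} and the definition of $\Omega_j$,
\begin{equation}\label{psilow}
\psi_P\geq(1-8\eta)|g|\quad\text{on }P^*\cap\Omega_j' .
\end{equation}
On the other hand, $\psi_P$ vanishes unless $|f-a_P|>2\eta A_j$, and $|f_{j-l}-a_P|\leq\eta A_j$ on $P^*$ by~\eqref{quiet}. This gives the first of the bounds
\begin{equation}\label{psiup}
\psi_P\leq A_{j+m}1\{G_{j-l}>\eta A_j\}\ \text{ on }P^*,\qquad|D\psi_P|\leq\int_{U_P'}|D1_{\{f>u\}}|\,du .
\end{equation}
The second follows directly from the definition of $\psi_P$.

\textbf{Step 4: Summation.} For each level $i\geq2$, take a smooth nonnegative partition of unity $\{\zeta_P\}_{P\in\D_i}$, with $\zeta_P$ compactly supported in $P^*$ and $|\nabla\zeta_P|\leq C2^i$. Let $P$ be active. Write $|g|^p=|g|\,|g|^{2/d}$, and apply~\eqref{psilow}, H\"older's inequality with exponents $d'$ and $d$, \eqref{local} and the sharp Sobolev inequality:
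\begin{align*}
\int_{\Omega_j'}\zeta_P|g|^p&\leq(1-8\eta)^{-1}\|\zeta_P\psi_P\|_{d'}\,\|g\|_{L^2(P^*\cap\Omega_j')}^{2/d}\\
&\leq\frac{(1-8\eta)^{-p}}{c_d}\Big(\int\zeta_P\,d|D\psi_P|+\int|\nabla\zeta_P|\,\psi_P\Big).
\end{align*}
We sum over all active cubes. The left-hand sides add up to $\sum_{j\in\mathcal J}\int_{\Omega_j'}|g|^p$. By the disjointness in Step 3, $\sum_P\zeta_P(x)1_{U_P'}(u)\leq1$ for all $(x,u)$. So~\eqref{psiup} and the coarea formula give
\[
\sum_P\int\zeta_P\,d|D\psi_P|\leq|f|_{BV}.
\]
By~\eqref{psiup} and Proposition~\ref{prop:weak}~c) with $s=-l$,
\[
\sum_P\int|\nabla\zeta_P|\,\psi_P\leq C\sum_j2^{j-k}A_{j+m}|\{G_{j-l}>\eta A_j\}|\leq CA_m2^{l-k}\eta^{-1}|f|_{BV}\leq\eta|f|_{BV}
\]
if $k$ is large. Together with~\eqref{bands}, this yields
\[
(1-\eta)\|g\|_p^p\leq\Big(\eta+\frac{1+\eta}{(1-8\eta)^p\,c_d}\Big)|f|_{BV}.
\]
The proposition follows by taking $\eta$ small in terms of $\delta$ and $d$.
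\end{proof}

\end{document}
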